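\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Fb}{\overline F}

\begin{document}
\title{The strong renewal theorem with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a random walk attracted to a stable law of index $\alpha\in(0,1)$. Caravenna and Doney characterized the step distributions which satisfy the strong renewal theorem. We characterize those which satisfy it with a \emph{prescribed remainder}. For a relative error that varies regularly with index $-\rho$, where $0\le\rho<2\alpha$, the necessary and sufficient condition is an estimate which is linear in the step distribution, together with a Diophantine inequality in the non-arithmetic case. The threshold $2\alpha$ is sharp. For all faster regularly varying rates we give necessary and sufficient conditions when the step distribution is arithmetic or spread out.
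\end{abstract}
\maketitle

\section{Introduction and results}

The strong renewal theorem (SRT) describes the local behavior of the renewal measure of a random walk with infinite mean. Exactly when it holds was determined by Caravenna and Doney \cite{CD}. Here we answer a finer question: given a function $\eps(x)\to0$, when does the SRT hold with relative error $O(\eps(x))$? The answer is Theorem~\ref{th:main} for rates above a natural threshold, and Theorem~\ref{th:fast} for the faster ones. The qualitative problem is recovered by letting $\eps$ vanish arbitrarily slowly (Corollary~\ref{cor:o}).

\medskip\noindent\emph{Notation.}
$RV(\gamma)$ is the class of functions that vary regularly with index $\gamma$, see \cite{BGT}. A function $f$ given on $[1,\infty)$ is extended to $\R$ by $f(x):=f(|x|\vee1)$. We write $\hat\mu(\theta):=\int e^{i\theta x}\mu(\dd x)$, and we identify a function with the measure having that density.

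\subsection{The strong renewal theorem}

Let $S_n=X_1+\dots+X_n$ be a random walk with step distribution $F$. Throughout the paper we assume that, as $x\to\infty$,
\begin{equation}\label{eq:tail}
\Fb(x):=\P(X_1>x)=\frac{p+o(1)}{A(x)},\qquad \P(X_1\le-x)=\frac{q+o(1)}{A(x)},
\end{equation}
where $A\in RV(\alpha)$, $\alpha\in(0,1)$, $p>0$ and $q\ge0$. We take $A$ continuous and strictly increasing on $[1,\infty)$, with $A(1)=1$. If $F$ is arithmetic, we rescale so that its span is $1$. Set
\[
U:=\sum_{n\ge0}F^{*n},\qquad I:=(-1,0],\qquad a_n:=A^{-1}(n),\qquad b_k(x):=\frac{A(x)^k}{|x|\vee1},
\]
\[
(C_+,C_-):=\frac{\sin\pi\alpha}{\pi\,(p^2+q^2+2pq\cos\pi\alpha)}\,(p,q).
\]
The SRT is the relation $U(x+I)\sim C_+b_1(x)$ as $x\to+\infty$. It always holds for $\alpha>\frac12$ \cite{GL,W,E}. For $\alpha\le\frac12$, after sufficient conditions had been found in \cite{W,D,Chi}, it was proved in \cite{CD} that a renewal process (that is, $F$ on $[0,\infty)$) satisfies the SRT if and only if
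\begin{equation}\label{eq:CD}
\lim_{\delta\to0}\ \limsup_{x\to\infty}\ \frac1{b_1(x)}\int_{1\le z\le\delta x}F(x-\dd z)\,b_2(z)=0 .
\end{equation}
The same paper gives a criterion in terms of multiple integrals for walks with $q>0$.

Remainders have been studied mainly for their role in infinite ergodic theory. Melbourne and Terhesiu \cite{MT} and Terhesiu \cite{T1,T2} obtained rates and expansions for renewal sequences, also operator valued, from hypotheses on the expansion of the tail. These hypotheses are sufficient conditions. When the mean is finite, lower bounds on $|1-\hat F|$ are known to yield rates for non-arithmetic laws, see Carlsson \cite{Ca} and Boyer \cite{Bo}. We know of no earlier necessary and sufficient condition for a rate under \eqref{eq:tail}.

\subsection{Necessary and sufficient conditions for a given rate}

A remainder only makes sense once the main term has been fixed. We allow any smooth main term, so that asymptotic expansions are covered too.

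\begin{definition}
A \emph{profile} is a locally integrable function $v:\R\to\R$, smooth outside a compact set, such that
\[
\lim_{x\to+\infty}\frac{v(\pm x)}{b_1(x)}=C_\pm,\qquad v^{(j)}(x)\underset{|x|\to\infty}=O\big(b_1(x)\,|x|^{-j}\big)\quad\text{for all }j .
\]
A \emph{rate} is a non-increasing function $\eps:[1,\infty)\to(0,1]$ with $\eps(x)\to0$ and $\eps\in RV(-\rho)$ for some $\rho\ge0$. We always write $w:=\eps\,b_1$.
\end{definition}

The SRT with profile $v$ and rate $\eps$ is the statement that, as $|x|\to\infty$,
\begin{equation}\tag{$\mathrm{SRT}_\eps$}\label{eq:SRT}
\begin{cases}
\ U(\{x\})=v(x)+O(w(x)),\quad x\in\Z,&\text{if $F$ is arithmetic},\\[1mm]
\ \displaystyle\sup_{J\subseteq I}\Big|U(x+J)-\int_{x+J}v\Big|=O(w(x))&\text{if $F$ is non-arithmetic},
\end{cases}
\end{equation}
where $J$ runs over intervals. Our criterion involves the function
\begin{equation}\label{eq:G}
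G:=v-v*(v-F*v),
\end{equation}
which is well defined (see \S\ref{sec:fourier}) and depends on $F$ in an affine way. Consider the conditions
\begin{gather}
\int_{x+I}G=O(w(x))\qquad\text{as }|x|\to\infty,\tag{$\mathrm{LIN}_\eps$}\label{eq:LIN}\\
\exists\,c>0:\qquad |1-\hat F(\theta)|\ge\frac c{A(x)}\quad\text{whenever } x\ge1\text{ and }1\le|\theta|\le\frac c{\eps(x)} .\tag{$\mathrm{DIO}_\eps$}\label{eq:DIO}
\end{gather}
We require one of the following:
\begin{itemize}
\item[(a)] $F$ and $v$ are carried by $[0,\infty)$, and $v\ge0$;
\item[(b)] $q>0$ and $v\ge0$;
\item[(c)] $\int_1^\infty\eps(x)^{1/2}\,x^{-1}\,\dd x<\infty$.
\end{itemize}
Cases (a) and (b) are the two settings in which \cite{CD} has a criterion. Case (c) includes every rate with $\rho>0$, so for such rates nothing is assumed beyond \eqref{eq:tail}.

\begin{theorem}[SRT with remainder]\label{th:main}
Let $F$ satisfy \eqref{eq:tail}, let $v$ be a profile and let $\eps$ be a rate with $0\le\rho<2\alpha$. Assume \textup{(a)}, \textup{(b)} or \textup{(c)}.
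\begin{itemize}
\item If $F$ is arithmetic, \eqref{eq:SRT} holds if and only if \eqref{eq:LIN} holds.
\item If $F$ is non-arithmetic, \eqref{eq:SRT} holds if and only if both \eqref{eq:LIN} and \eqref{eq:DIO} hold.
\end{itemize}
\end{theorem}

To see where $G$ comes from, put $\psi:=1-\hat F$. The error $U-v$ has Fourier transform $1/\psi-\hat v$. Linearizing this expression in $\psi$ around $1/\hat v$ gives $\hat v-\hat v^2\psi=\hat G$. The theorem says that the error is $O(w)$ exactly when its linearization is, unless high frequencies interfere, and that \eqref{eq:DIO} is precisely what rules this out.

\begin{corollary}\label{cor:o}
Assume \textup{(a)} or \textup{(b)}. Then \eqref{eq:SRT} holds with $o(b_1)$ in place of $O(w)$ if and only if $\int_{x+I}G=o(b_1(x))$ as $|x|\to\infty$.
\end{corollary}

For renewal processes with $\alpha\le\frac12$, this last condition is therefore another form of \eqref{eq:CD}. Our proof also shows that in case (a), for $\rho<2\alpha$, \eqref{eq:SRT} forces a quantitative version of \eqref{eq:CD}: the integral over $0\le z\le r$ is $O(w(x))$, where $A(r)=A(x)\sqrt{\eps(x)}$.

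\begin{remark}
Cram\'er's condition implies \eqref{eq:DIO} for every rate. For $A(x)=x^\alpha$ and $\eps(x)=x^{-\rho}$, condition \eqref{eq:DIO} reads $|1-\hat F(\theta)|\ge c\,|\theta|^{-\alpha/\rho}$ for $|\theta|\ge1$. If $F$ is carried by $\xi+\Z$ with $\xi$ irrational, then $\hat F(2\pi k)=e^{2\pi ik\xi}$. By Dirichlet's approximation theorem, no rate $x^{-\rho}$ with $\rho>\alpha$ is then possible, however regular the tail is.
\end{remark}

\subsection{Explicit conditions for renewal processes}

For power tails, \eqref{eq:LIN} is a condition on a fractional integral of the second order term.

\begin{proposition}\label{pr:power}
Let $F$ be a law on $[0,\infty)$ with $\Fb(x)=p\,x^{-\alpha}+H(x)$ for $x>0$, where $H(x)=o(x^{-\alpha})$. Let $v(x)=C_+x^{\alpha-1}\ind_{\{x>0\}}$ and $\rho<2\alpha$. Then \eqref{eq:LIN} is equivalent to
\[
\Lambda(x)-\Lambda(x-1)=O\big(\eps(x)\,x^{\alpha-1}\big),\qquad\text{where}\quad\Lambda(x):=\int_0^x(x-y)^{2\alpha-1}H(y)\,\dd y .
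\]
\begin{itemize}
\item If $\alpha=\frac12$, \eqref{eq:LIN} holds if and only if $H(x)=O(\eps(x)\,x^{-1/2})$.
\item If $\alpha<\frac12$ and $\eps(x)=x^{-\rho}$ with $0<\rho<\alpha$, consider the estimate
\begin{equation}\label{eq:hol}
|H(x)-H(x-y)|\le C\,x^{-\alpha-\rho}\,(y/x)^\gamma\qquad\text{for }1\le y\le x/2 .
\end{equation}
With $\gamma=1-2\alpha$ it is necessary for \eqref{eq:LIN}. With any $\gamma>1-2\alpha$ it is sufficient.
\item If $\alpha>\frac12$ and $H(x)=O(x^{-\alpha-\tau})$ with $0<\tau\ne1-\alpha$, then \eqref{eq:LIN} holds with $\eps(x)=x^{-\min\{\tau,1-\alpha\}}$.
\end{itemize}
\end{proposition}

Thus an arithmetic renewal process of index $\frac12$ satisfies the SRT with exactly the same relative error as its tail, for every rate with $\rho<1$. For $\tau=\alpha$, the last item may be compared with the exponent $\min\{1-\alpha,\alpha-\frac12\}$ obtained in the operator setting in \cite{MT}, and later improved in \cite{T1}.

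\subsection{Faster rates}

At $\eps=A^{-2}$ the remainder $w=b_{-1}$ has the size of a typical value of $F(x+I)$. Beyond this point Theorem~\ref{th:main} is false.

\begin{proposition}\label{pr:sharp}
Let $\eps=o(A^{-2})$, for instance $\rho>2\alpha$. Any profile can be changed on a compact set, which does not affect \eqref{eq:SRT}, so that \eqref{eq:LIN} fails. There are laws $F$ which satisfy \eqref{eq:SRT}.
\end{proposition}

The criterion can be repaired by adding finitely many moment conditions. Recall that $F$ is \emph{spread out} if some $F^{*n}$ is not singular. In the next statement, $\dd x$ is the counting measure on $\Z$ if $F$ is arithmetic, and Lebesgue measure otherwise.

\begin{theorem}[Fast rates]\label{th:fast}
Let $F$ satisfy \eqref{eq:tail} and be arithmetic or spread out. Let $v$ be a profile and $\eps$ a rate with $\rho\ge2\alpha$. Then \eqref{eq:SRT} holds if and only if there is a smooth function $u$, equal to $v$ outside a compact set, such that the measures $V:=\delta_0+u(x)\,\dd x$ and $\Gamma:=V-V*(V-F*V)$ satisfy $\operatorname{Re}\hat V>0$ and
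\[
\sup_{J\subseteq I}|\Gamma(x+J)|=O(w(x)),\qquad\lim_{N\to\infty}\int_{[-N,N]}y^j\,\Gamma(\dd y)=0\quad\text{for }0\le j\le\lfloor\rho-2\alpha\rfloor .
\]
\end{theorem}

\begin{remark}
Two cases remain open. One is $\rho\ge2\alpha$ for laws that are neither arithmetic nor spread out. The other is that of rates violating (c) for walks with $q=0$ which have negative steps. Also, for two-sided walks \eqref{eq:SRT} concerns $x\to+\infty$ and $x\to-\infty$ together, whereas \cite{CD} treats each direction on its own.
\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec:setup} collects standard tools, and Section~\ref{sec:key} contains the key bounds. Section~\ref{sec:low} compares $U-v$ and $G$ at low frequencies. The proof of Theorem~\ref{th:main} is completed in Section~\ref{sec:nec} (necessity) and Section~\ref{sec:suff} (sufficiency). Theorem~\ref{th:fast} is proved in Section~\ref{sec:fast}, and the remaining statements in Section~\ref{sec:soft}.

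Several ingredients are classical. Wiener's lemma in weighted form is a standard tool in renewal theory with finite mean \cite{St,CNW,Gr}; Lemma~\ref{lem:wiener} is a localized version of it. We also use Littlewood--Paley decompositions, smoothing in the manner of Esseen, and a count of small denominators of the kind familiar from discrepancy theory. The lower bound by one big jump in Lemma~\ref{lem:short} is the necessity argument of \cite{CD}.

\section{Setup}\label{sec:setup}

\subsection{Notation}
We write $f\lesssim g$ for $f=O(g)$, and $f\approx g$ if also $g\lesssim f$. Constants may depend on $F,A,v,\eps$ and on auxiliary objects once these are fixed. Sums over $s$ are over \emph{dyadic} numbers $1,2,4,\dots$. Potter's bounds and Karamata's theorem \cite[\S1.5]{BGT} are used without comment. Until the end of Section~\ref{sec:suff} we assume $\rho<2\alpha$. Hence $b_{-1}\lesssim w\le b_1$, and these three functions have indices in $(-2,0)$.

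\subsection{Local limit theorems}
Let $J_0=(-\ell,0]$, where $\ell$ is the lattice span of $F$ if $F$ is lattice, and $\ell=1$ otherwise. Let $\mathfrak g$ be the density of the limit law of $S_n/a_n$. The theorems of Gnedenko and Stone \cite[\S8.4]{BGT} give
\begin{equation}\label{eq:llt}
\sup_z\big|a_n\P(S_n\in z+J_0)-\ell\,\mathfrak g(z/a_n)\big|\to0,\qquad\sup_z\P(S_n\in z+I)\lesssim1/a_{n+1}.
\end{equation}
The continuous function $\mathfrak g$ is positive on $(0,\infty)$, and on $\R$ if $q>0$. We also use the local large deviation bound \cite[Theorem~1.1]{CD}: for each fixed integer $k\ge1$,
\begin{equation}\label{eq:lld}
\P\Big(S_n\in x+I,\ \max_{i\le n}X_i\le\frac xk\Big)\lesssim\frac1{a_n}\Big(\frac n{A(x)}\Big)^k\qquad(n\ge1,\ x\ge0).
\end{equation}

\subsection{Bumps and majorants}
A \emph{bump at scale $s$} is a function $s^{-1}\beta(\cdot/s)$, with $\beta$ ranging in a bounded subset of the Schwartz space. The \emph{spectrum} of a function is the support of its Fourier transform. Fix a smooth even $\sigma:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define bumps $\phi_s$ and $\chi_s$ by
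\[
\hat\phi_s(\theta):=\sigma(s\theta),\qquad\chi_s:=\phi_s-\phi_{2s}.
\]
Fix also a Schwartz function $\kappa\ge\ind_{[-1,1]}$ with spectrum in $[-1,1]$. Put $\kappa_s:=s^{-1}\kappa(\cdot/s)$, so that $\kappa_s=\kappa_s*\phi_s$.

A \emph{majorant at scale $s$} is a positive function $m$ such that
\[
m(y)\lesssim m(x)\,\max\Big\{1,\frac{|x|\vee s}{|y|\vee s}\Big\}^2\qquad\text{for all }x,y .
\]
Examples are $(|x|\vee s)^{-2}$, $b_{\pm1}(|x|\vee s)$, $w(|x|\vee s)$ and their positive linear combinations. Majorants have two properties:
\begin{align}
\textstyle\int(1+|y|/s)^2|f(y)|\,\dd y\lesssim1\quad&\Longrightarrow\quad|f|*m\lesssim m,\label{eq:maj1}\\
|h|\le m\quad&\Longrightarrow\quad|h^{*k}|\lesssim k^3\,\|h\|_1^{k-1}\,m .\label{eq:maj2}
\end{align}
The first holds because $m(x-y)\lesssim(1+|y|/s)^2m(x)$. The second holds because, if $k$ numbers add up to $x$, one of them has modulus at least $|x|/k$.

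\begin{lemma}\label{lem:incr}
Let $\beta$ be a bump at scale $s\ge1$ and $B(x):=\int|\beta(x-y)-\beta(x)|\,F(\dd y)$. Then $B\lesssim b_{-1}(s)$, and for $|x|\ge s$
\begin{equation}\label{eq:incr}
\int_{|y|\le|x|/2}|\beta(x-y)-\beta(x)|\,F(\dd y)+\P(|X_1|>|x|/2)\,|\beta(x)|\lesssim b_{-1}(x).
\end{equation}
Moreover $\int_{|x|>t}B\lesssim1/A(t\vee s)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, $\E[|X_1|\wedge t]\lesssim t/A(t)$ for $t\ge1$. The first two claims follow, because $|\beta(x)|\lesssim(|x|\vee s)^{-1}$ and $|\beta'(x)|\lesssim(|x|\vee s)^{-2}$. For the third, integrate them, and note that for $t\ge s$ the part $|y|>|x|/2$ of $\int|\beta(x-y)|F(\dd y)$ contributes at most $\|\beta\|_1\P(|X_1|>t/2)$.
\end{proof}

\subsection{Fourier transforms}\label{sec:fourier}
The function $\psi=1-\hat F$ has $\operatorname{Re}\psi\ge0$. It vanishes only on $2\pi\Z$ if $F$ is arithmetic, and only at $0$ otherwise. Since $\psi(\theta)+\psi(\theta')-\psi(\theta+\theta')=\E[(1-e^{i\theta X_1})(1-e^{i\theta'X_1})]$, the Cauchy--Schwarz inequality gives
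\begin{equation}\label{eq:subadd}
|\psi(\theta+\theta')|^{1/2}\le|\psi(\theta)|^{1/2}+|\psi(\theta')|^{1/2}.
\end{equation}
The usual Abelian theorem (see \cite[\S4.3]{BGT}) gives, as $\theta\downarrow0$,
\[
\psi(\theta)\sim\Gamma(1-\alpha)\frac{pe^{-i\pi\alpha/2}+qe^{i\pi\alpha/2}}{A(1/\theta)},\qquad
\hat v(\theta)\sim\Gamma(\alpha)\big(C_+e^{i\pi\alpha/2}+C_-e^{-i\pi\alpha/2}\big)A(1/\theta).
\]
(For $\hat v$, use dominated convergence on $|x|\le K/\theta$, integrate by parts on the rest, and let $K\to\infty$.) By the choice of $C_\pm$,
\begin{equation}\label{eq:one}
\hat v(\theta)\,\psi(\theta)\to1\qquad(\theta\to0).
\end{equation}

Fix a large dyadic $s_0$, which will be enlarged finitely many times. Put $v^t:=v\,\sigma(\cdot/t)$. For dyadic $t\ge s_0$,
\begin{equation}\label{eq:vdec}
v=v^t+\sum_{s\ge t}A(s)\,\beta_s,\qquad\text{with $\beta_s$ a bump at scale $s$}.
\end{equation}
Hence $|\hat v^{(j)}(\theta)|\lesssim_jA(1/\theta)|\theta|^{-j}$ for $0<|\theta|\le1$. We take $s_0$ so large that $|\hat v|\approx1/|\psi|\approx A(1/\theta)$ for $0<|\theta|\le8/s_0$. The following is then immediate:
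\begin{equation}\label{eq:symb}
\parbox{0.84\textwidth}{\emph{if $\beta$ is a bump at scale $s\ge s_0$ with spectrum in $\{\frac18\le s|\theta|\le8\}$ and $k\in\Z$ is fixed, then $A(s)^{-k}\hat v^k\hat\beta$ is the Fourier transform of a bump at scale $s$.}}
\end{equation}

Let $Z:=|v^{s_0}-F*v^{s_0}|+\sum_{s\ge s_0}A(s)|\beta_s-F*\beta_s|$. By Lemma~\ref{lem:incr}, $Z$ is locally integrable and
\[
\int_{R\le|x|\le2R}Z\lesssim1+\sum_{s\le R}\frac{A(s)}{A(R)}+\sum_{s>R}\frac Rs\lesssim1 .
\]
Thus $\int_{x+I}|v|*Z\lesssim\log(2+|x|)$, and $G$ is well defined. Replacing $v$ by $v^t$ and letting $t\to\infty$, we see by dominated convergence that $G*g$ has Fourier transform $(\hat v-\hat v^2\psi)\hat g$ for every Schwartz function $g$.

For $\lambda>0$ the measure $U_\lambda:=\sum_{n\ge0}(1+\lambda)^{-n-1}F^{*n}$ has transform $1/(\lambda+\psi)$. This is bounded in modulus by $1/|\psi|$, which is integrable near $0$. Letting $\lambda\downarrow0$ in $U_\lambda*\kappa_{s_0}$ shows that $\sup_xU(x+I)<\infty$. In the same way, $U*g$ has transform $\hat g/\psi$ whenever $g(y)=O((1+|y|)^{-4})$ has a compact spectrum containing no zero of $\psi$ other than $0$.

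\section{Strategy and key bounds}\label{sec:key}

Put $D:=U-v$. We say that $\mu\in\{D,G\}$ is \emph{small} if $\mu*\phi_s=O(w)$ on $\R$ for some dyadic $s\ge s_0$, and hence for all larger ones. The main step is to show that $D$ is small if and only if $G$ is. At frequency $1/s$ they differ by a relative amount $O(\eps(s)^{1/2})$, which settles case (c). For slower rates these errors are not summable, and we treat the small scales using the positivity of $F$.

\emph{In this section and the next we assume that at least one of $D$ and $G$ is small.} We enlarge $s_0$ so that this one, say $\mu$, satisfies $\mu*\phi_{s_0/8}=O(w)$.

\subsection{Linearization}
Put $W(s):=\int_0^sw\lesssim A(s)$, and define majorants at scale $s$ by
\[
m_s(x):=w(|x|\vee s)+\frac{s\,W(s)}{(|x|\vee s)^2},\qquad f_s(x):=b_{-1}(|x|\vee s)+\frac{w(|x|\vee s)}{A(s)^2}.
\]
For every bump $\beta$ at scale $s\ge s_0$ with spectrum in $[-8/s,8/s]$,
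\begin{equation}\label{eq:mub}
|\mu*\beta|\lesssim w*|\beta|\lesssim m_s .
\end{equation}
Indeed, $w*|\beta|\lesssim W(s)/s$ everywhere. For $|x|>s$, the part $|y|\le|x|/2$ of $\int w(y)|\beta(x-y)|\,\dd y$ is $\lesssim W(|x|)s^2/|x|^3\lesssim sW(s)/x^2$, and the rest is $\lesssim w(x)$.

\begin{lemma}\label{lem:lin}
For dyadic $s,t\ge s_0$ we have $|G*\chi_s|\lesssim m_s$ and
\begin{equation}\label{eq:lin}
|(D-G)*\phi_t(x)|\lesssim w(x)\Big(1+\sum_{t\le s\le|x|}\eps(s)^{1/2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $E_1:=\hat G/\hat v=1-\hat v\psi$ and $E_2:=\hat D/\hat v=E_1/(1-E_1)$. Both tend to $0$ at the origin, by \eqref{eq:one}. Near the origin,
\begin{equation}\label{eq:series}
\hat D-\hat G=\hat v\sum_{k\ge2}E_1^k=\hat v\sum_{k\ge2}(-E_2)^k .
\end{equation}
Let $\chi_s':=\phi_{s/2}-\phi_{4s}$ and $\chi_s'':=\phi_{s/4}-\phi_{8s}$. Then $\hat\chi_s'=1$ on the spectrum of $\chi_s$, and $\hat\chi_s''=1$ on that of $\chi_s'$. Define $h_1,h_2$ by $\hat h_1:=E_1\hat\chi_s''$ and $\hat h_2:=E_2\hat\chi_s'$. We claim that
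\begin{equation}\label{eq:htail}
\int_{|x|>t}|h_j|\lesssim\frac{A(s)}{A(t\vee s)}\qquad(t\ge0,\ j=1,2).
\end{equation}
By \eqref{eq:symb}, $h_1=\chi_s''-A(s)(\beta-F*\beta)$ for a bump $\beta$ at scale $s$, so the case $j=1$ follows from Lemma~\ref{lem:incr}. Since $\|h_1\|_\infty=o(1/s)$, it follows that $\|h_1\|_1\to0$ as $s\to\infty$, and we may assume $\|h_1\|_1\le\frac12$. Then
\[
\int_{|x|>t}|h_1^{*k}|\le k2^{1-k}\int_{|x|>t/k}|h_1|\lesssim k^22^{-k}\frac{A(s)}{A(t\vee s)} .
\]
As $h_2=\chi_s'*\sum_{k\ge1}h_1^{*k}$, the case $j=2$ follows.

Let $h:=h_1$ if $\mu=G$, and $h:=h_2$ if $\mu=D$. By \eqref{eq:symb} and \eqref{eq:mub}, $|h|\lesssim m_s/A(s)$. With \eqref{eq:htail} this gives
\[
\|h\|_1\lesssim\frac{W(t)}{A(s)}+\frac{A(s)}{A(t)}\qquad\text{for all }t\ge s .
\]
If $\rho<\alpha$, then $W\approx\eps A$. Choosing $A(t)=A(s)\eps(s)^{-1/2}$ gives $\|h\|_1\lesssim\eta(s):=\eps(s)^{1/2}$. If $\rho\ge\alpha$, then $W$ is slowly varying. Choosing $t=s^2$ gives $\|h\|_1\lesssim\eta(s):=s^{\delta-\alpha}$, where $\delta:=(2\alpha-\rho)/3$. In both cases
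\[
\eta(s)\lesssim\eps(s)^{1/2},\qquad\eta(s)\,W(s)\lesssim s\,w(s).
\]
We may assume $\|h\|_1\le\frac12$. By \eqref{eq:series}, \eqref{eq:symb}, \eqref{eq:maj1} and \eqref{eq:maj2},
\[
|(D-G)*\chi_s(x)|\lesssim\eta(s)\,m_s(x)\lesssim\eps(s)^{1/2}w(|x|\vee s)+\frac{s^2w(s)}{(|x|\vee s)^2}.
\]
The first inequality and \eqref{eq:mub} give $|G*\chi_s|\lesssim m_s$. Summing over $s\ge t$ gives \eqref{eq:lin}, because $w$ has index in $(-2,0)$.
\end{proof}

\subsection{Local bounds on the step distribution}

\begin{lemma}\label{lem:reg}
Fix $\gamma>0$. For $1\le s\le|x|$ and every interval $E$ of length $s$,
\begin{equation}\label{eq:reg}
F\big(E\cap\{|y|>\gamma|x|\}\big)\lesssim_\gamma s\,f_s(x).
\end{equation}
In particular $F(x+I)\lesssim w(x)$, and the function $B$ of Lemma~\ref{lem:incr} satisfies $B\lesssim f_s$.
\end{lemma}

\begin{proof}
We have $\psi=1/\hat v-\hat G/\hat v^2$. By \eqref{eq:symb}, Lemma~\ref{lem:lin} and $W\lesssim A$,
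\[
|(\delta_0-F)*\chi_s(x)|\lesssim\frac s{A(s)(|x|\vee s)^2}+\frac{w(|x|\vee s)}{A(s)^2}\qquad(s\ge s_0\text{ dyadic}).
\]
Let $t\in[s_0,|x|/4]$ be dyadic. For $s\ge t$ this bound survives convolution with $\kappa_t$, by \eqref{eq:maj1}. Summing over $s\ge t$ gives $|(\delta_0-F)*\kappa_t(x)|\lesssim f_t(x)$. Together with \eqref{eq:incr} this yields
\[
\frac1t\,F([x-t,x+t])\le\int_{|y|>|x|/2}\kappa_t(x-y)\,F(\dd y)\lesssim f_t(x).
\]
This proves \eqref{eq:reg} when $s\vee s_0\le\gamma|x|/8$. Otherwise $s\approx|x|$, and \eqref{eq:reg} follows from \eqref{eq:tail}. Cutting $\R$ into intervals of length $s$, we deduce that
\begin{equation}\label{eq:reg2}
\sup_z\int_{|y|>\gamma|x|}\frac1s\Big(1+\frac{|z-y|}s\Big)^{-2}F(\dd y)\lesssim_\gamma f_s(x)\qquad(|x|\ge s).
\end{equation}
With Lemma~\ref{lem:incr}, this gives $B\lesssim f_s$.
\end{proof}

\subsection{A local Wiener lemma}
The next bound is uniform in the frequency $\theta_0$.

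\begin{lemma}\label{lem:wiener}
There is $c_0\ge2$ such that the following holds for all $\theta_0\in\R$ and $s\ge1$. Let $Q:=[\theta_0-1/s,\theta_0+1/s]$. Then
\begin{equation}\label{eq:osc}
|\psi(\theta)-\psi(\theta_0)|\le\frac{c_0}{2A(s)}\qquad(\theta\in Q).
\end{equation}
Let $\Phi$ be analytic, with $|\Phi|\le M$, in the disc of center $\psi(\theta_0)$ and radius $c_0/A(s)$. Let $\omega$ be supported in $Q$, with $|\omega^{(j)}|\lesssim_js^j$ for all $j\ge0$. Then the function with Fourier transform $\omega\,\Phi(\psi)$ is $O(MA(s)f_s)$.
\end{lemma}

\begin{proof}
Define $h$ by $\hat h(\theta):=(\psi(\theta)-\psi(\theta_0))\,\sigma(s(\theta-\theta_0))$. Since
\[
\psi(\theta_0+t)-\psi(\theta_0)=\int e^{i\theta_0y}(1-e^{ity})\,F(\dd y),
\]
we have $|h(x)|\le\int|\phi_s(x-y)-\phi_s(x)|F(\dd y)$. By Lemmas~\ref{lem:incr} and~\ref{lem:reg}, $|h|\lesssim f_s$ and $\|h\|_1\le c_0/(2A(s))$ for a suitable $c_0$. This gives \eqref{eq:osc}. Taylor's formula gives $\omega\,\Phi(\psi)=\omega\sum_{k\ge0}d_k\hat h^k$, with $|d_k|\le M(A(s)/c_0)^k$. The inverse transform of $\omega$ has the modulus of a bump at scale $s$, so the term $k=0$ contributes $O(MA(s)b_{-1}(|x|\vee s))$. By \eqref{eq:maj1} and \eqref{eq:maj2}, the term $k\ge1$ contributes $O(MA(s)k^32^{-k}f_s)$.
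\end{proof}

\subsection{Short and long times}
Let $R$ be large. A bound stated \emph{for $|x|\approx R$} is meant to hold, for every fixed $C$, uniformly in large $R$ and $R/C\le|x|\le CR$. Choose a dyadic $r=r(R)$ with
\[
A(r)\approx A(R)\,\eps(R)^{1/2}.
\]
Then $r\to\infty$ and $r=o(R)$. For $|x|\approx R$ and $1\le s\lesssim R$,
\begin{equation}\label{eq:r1}
A(r)^2\,b_{-1}(R)\approx w(R),\qquad A(s)^2f_s(x)\approx w(R)\Big(1+\frac{A(s)^2}{A(r)^2}\Big).
\end{equation}
We have $\eps(r)\lesssim\eps(R)^c$ for some $c>0$. For $\rho=0$ this follows from Potter's bounds, and for $\rho>0$ from the fact that $r$ exceeds a positive power of $R$. Consequently
\begin{equation}\label{eq:r2}
\log(R/r)\lesssim\log(2/\eps(R))\lesssim\eps(r)^{-1/2}.
\end{equation}
We split the renewal measure as
\[
U=T+L,\qquad T:=U_\lambda,\qquad\lambda:=1/A(r),\qquad\hat L=\frac\lambda{\psi\,(\lambda+\psi)} .
\]

On the open set $\{\psi\ne0\}$ put $s(\theta):=A^{-1}(2c_0/|\psi(\theta)|)\ge1$. By \eqref{eq:osc}, if $|\theta-\theta_0|\le1/s(\theta_0)$ then $\psi(\theta)\neq0$ and $s(\theta)\approx s(\theta_0)$. Hence there is a Whitney partition of unity $(\omega_i)$ of this set \cite[Theorem~1.4.10]{H}. That is, for suitable points $\theta_i$ and $s_i:=s(\theta_i)$, the intervals $Q_i:=(\theta_i-1/s_i,\theta_i+1/s_i)$ have bounded overlap, $\omega_i$ is supported in $Q_i$, and $|\omega_i^{(j)}|\lesssim_js_i^j$.

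\begin{lemma}\label{lem:piece}
Let $s_i\lesssim R$ and $y_i:=A(s_i)/A(r)$. Let $|\xi^{(j)}|\lesssim_jMs_i^j$ on $Q_i$ for all $j\ge0$, and let $\nu$ be a signed measure with $\int(1+|y|)^2|\nu|(\dd y)\lesssim1$. Then the function with Fourier transform $\omega_i\,\xi\,\hat L\,\hat\nu$ is $O\big(Mw(R)(y_i+y_i^2)\big)$ for $|x|\approx R$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:wiener} with $\Phi(z)=\lambda/(z(\lambda+z))$. The disc has radius $|\psi(\theta_i)|/2$. Since $\operatorname{Re}\psi\ge0$, on this disc $|\lambda+z|\ge\frac12(\lambda\vee|\psi(\theta_i)|)$, so $|\Phi|\lesssim A(s_i)(1\wedge y_i)$. By \eqref{eq:maj1} the function is $O(MA(s_i)^2(1\wedge y_i)f_{s_i})$, and \eqref{eq:r1} concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: low frequencies}\label{sec:low}

From now on $\phi:=\phi_{s_0}$. The goal of this section is the following.

\begin{proposition}\label{pr:low}
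Assume \textup{(a)}, \textup{(b)} or \textup{(c)}. If one of $D$ and $G$ is small, then $D*\phi=O(w)$, $G*\phi=O(w)$, and $T(x+I)\lesssim w(R)$ for $|x|\approx R$.
\end{proposition}

\subsection{Reduction to short times}
Let $\Pi:=v^r*v^r*F$.

\begin{lemma}\label{lem:red}
For $|x|\approx R$ we have $D*\phi=T*\phi+O(w(R))$ and $G*\phi=\Pi*\phi+O(w(R))$.
\end{lemma}

\begin{proof}
All bounds are for $|x|\approx R$. Note that $rA(r)/R^2\lesssim A(r)^2b_{-1}(R)\approx w(R)$. So \eqref{eq:mub} gives $\mu*\phi_r=O(w(R))$. By \eqref{eq:lin} and \eqref{eq:r2}, the same then holds for both $D*\phi_r$ and $G*\phi_r$. By \eqref{eq:symb},
\[
|v*(\phi-\phi_r)|\lesssim\sum_{s\le r}\frac{sA(s)}{R^2}\lesssim w(R).
\]

For the first claim it remains to bound $T*\phi_r$ and $L*(\phi-\phi_r)$. Split $\sigma(r\theta)$ into $O(1)$ pieces, and apply Lemma~\ref{lem:wiener} with $\Phi(z)=1/(\lambda+z)$ and $A(s)=2c_0/\lambda$. This gives $|T*\phi_r|\lesssim A(r)^2f_r\approx w(R)$. Next, $s(\theta)\approx1/|\theta|$ on the spectrum $\{1/r\le|\theta|\le2/s_0\}$ of $\phi-\phi_r$. So the intervals $Q_i$ which meet it have $s_i\lesssim r$, and there are $O(1)$ of them on each dyadic scale. Lemma~\ref{lem:piece}, with $\xi=\hat\phi-\hat\phi_r$ and $\nu=\delta_0$, gives $|L*(\phi-\phi_r)|\lesssim w(R)\sum_{s\le r}A(s)/A(r)\lesssim w(R)$.

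For the second claim, let $t\ge s_0$ be dyadic and write $\hat v_t$ for the transform of $v^t$. Then
\[
(1-\hat\phi_t)\,\hat v^2-\hat v_t^2=(1-\hat\phi_t)(\hat v-\hat v_t)(\hat v+\hat v_t)-\hat\phi_t\,\hat v_t^2 .
\]
We have $|\hat v_t^{(j)}|\lesssim t^jA(t)$. By \eqref{eq:vdec}, $|(\hat v-\hat v_t)^{(j)}(\theta)|\lesssim t^jA(t)(t|\theta|)^{-N}$ for $t|\theta|\ge1$ and every $N$. So the last display equals $A(t)^2\hat\beta$ for a bump $\beta$ at scale $t$, and therefore
\begin{equation}\label{eq:Ghigh}
G-G*\phi_t=(v-v*\phi_t)-\big(v^t*v^t+A(t)^2\beta\big)*(\delta_0-F).
\end{equation}
Take $t=r$ and convolve with $\phi$. By Lemma~\ref{lem:reg}, the term containing $\beta$ is $O(A(r)^2f_r)=O(w(R))$. The function $v^r*v^r$ is supported in $[-4r,4r]$, so $v^r*v^r*\phi=O(R^{-2})$. What is left is $\Pi*\phi$.
\end{proof}

If $\nu$ is a positive measure of mass $O(R^2)$, then
\begin{equation}\label{eq:pos}
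\nu*\phi=O(w(R))\ \text{ for }|x|\approx R\quad\iff\quad\nu(x+I)=O(w(R))\ \text{ for }|x|\approx R .
\end{equation}
Indeed, ``$\Leftarrow$'' follows from the rapid decay of $\phi$, and ``$\Rightarrow$'' from $\nu*\kappa_{s_0}=\nu*\phi*\kappa_{s_0}$.

\subsection{Short times}
In cases (a) and (b) both $T$ and $\Pi$ are positive. We compare them with the integral $\mathcal I(x):=\int F(x-\dd z)\,K(z)$, where
\[
K(z):=b_2(z)\ind_{[0,r]}(z)\ \text{ in case (a)},\qquad K(z):=\sum_{|z|\le s\le r}b_2(s)\ \text{ in case (b)}.
\]

\begin{lemma}\label{lem:short}
Assume \textup{(a)} or \textup{(b)}. For $|x|\approx R$,
\[
\Pi(x+I)+w(R)\approx\mathcal I(x)+w(R),\qquad \mathcal I(x)\lesssim T(x+J_0)+w(R),\qquad T(x+I)\lesssim\mathcal I(x)+w(R).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:reg} and \eqref{eq:r1}, for fixed $C$ the functions $\ind_{\{|z|\le C\}}$ and $b_2(r)\ind_{\{|z|\le5r\}}$ have integral $O(w(R))$ with respect to $F(x-\dd z)$.

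\smallskip\noindent\emph{Step 1: estimate of $\Pi$.} It suffices to show that
\[
K(z)\lesssim\int_{z+I}v^r*v^r+\ind_{\{|z|\le C\}},\qquad\int_{z+I}v^r*v^r\lesssim K(z)+b_2(r)\ind_{\{|z|\le5r\}} .
\]
Consider $\int v^r(y)\big(\int_{z-y+I}v^r\big)\dd y$. The range $|y|\le2(|z|\vee1)$ contributes $O(b_2(z))$. A larger dyadic range $|y|\approx s\lesssim r$ contributes $O(b_2(s))$ in case (b), and nothing in case (a). In case (a) the integral also vanishes for $z\le0$. This gives the upper bound. For the lower bound in case (a), use $y\in[z/3,2z/3]$. In case (b), for each dyadic $s\in[|z|\vee C,r]$, use those $y$ with the sign of $z$ and $s/2<|y|\le s$. They contribute $\gtrsim b_2(s)$.

\smallskip\noindent\emph{Step 2: lower bound on $T$.} Let $\mathcal K:=[\frac12,1]$ in case (a) and $\mathcal K:=[-1,1]$ in case (b). For $n\le A(2r)$, a union bound and \eqref{eq:llt} give
\[
\P\big(S_n\in z+J_0,\ \max_{i\le n}|X_i|\ge|x|/2\big)\lesssim\frac n{A(R)\,a_n}=o(1/a_n).
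\]
By \eqref{eq:llt} again, there is a fixed $n_1$ such that $\P(S_n\in z+J_0,\ \max_{i\le n}|X_i|<|x|/2)\gtrsim1/a_n$ for $n_1\le n\le A(2r)$ and $z/a_n\in\mathcal K$. Now count the paths of length $n+1$ with exactly one step of modulus at least $|x|/2$. Since $(1+\lambda)^{-n-2}\gtrsim1$,
\[
T(x+J_0)\gtrsim\int_{|z|\le r}F(x-\dd z)\sum_{n_1\le n\le A(2r)}\frac n{a_n}\,\ind_{\{z/a_n\in\mathcal K\}} .
\]
The inner sum, increased by $\ind_{\{|z|\le C\}}$, is $\gtrsim K(z)$.

\smallskip\noindent\emph{Step 3: bounds on $p_n(z):=\P(S_n\in z+I)$.} Let $n\ge1$ and $s:=a_n$. Write $F=F_1+F_2$, where $F_1$ is the restriction of $F$ to $[-s,s]$. The mass of $F_2$ is $O(1/n)$, and $\int e^{|y|/s}F_1(\dd y)\le1+O(1/n)$. Splitting $m\le n$ steps into two halves, and using Markov's inequality for one half and \eqref{eq:llt} for the other, we get
\[
F_1^{*m}(y+I)\lesssim e^{-|y|/2s}/a_{m+1}.
\]
Also $a_n/a_{n-j+1}\lesssim(j+1)^C\lesssim2^j$ for $0\le j\le n$. Expanding $(F_1+F_2)^{*n}$ therefore gives
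\[
p_n\lesssim e_s*\nu_n,\qquad e_s(y):=\frac1s\,e^{-|y|/2s},\qquad\nu_n:=\sum_{j\ge0}\frac{(2nF_2)^{*j}}{j!}.
\]
The measure $\nu_n$ has bounded mass, and $\nu_n(\{|y|>t\})\lesssim n/A(t)$.

Let $|z|\ge s$. In the $j$-th term of $e_s*\nu_n(z)$, one of the $j+1$ variables has modulus at least $|z|/(j+1)$. If it is the argument of $e_s$, use $e_s\lesssim nf_s$. Otherwise use \eqref{eq:reg2}. The term is thus $\lesssim C^j(j+1)^3nf_s(z)/j!$. For $|z|\le s$ we have $p_n(z)\lesssim1/s\le nf_s(z)$. Hence, for all $z$,
\begin{equation}\label{eq:pn1}
p_n(z)\lesssim nf_s(z)\lesssim n\,b_{-1}(z)+w(z)/n .
\end{equation}
Next let $n\le A(r)$. The function $e_s*\nu_n$ varies by a bounded factor on intervals of length $s$, and its integral over $\{|z|>r-s\}$ is $O(n/A(r))$. So \eqref{eq:reg} gives, for fixed $\gamma>0$,
\begin{equation}\label{eq:pn2}
\int_{|y|>\gamma|x|,\ |x-y|>r}p_n(x-y)\,F(\dd y)\lesssim\frac n{A(r)}\Big(b_{-1}(R)+\frac{w(R)}{n^2}\Big).
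\end{equation}

\smallskip\noindent\emph{Step 4: upper bound on $T$.} We have $T(x+I)=\sum_n(1+\lambda)^{-n-1}p_n(x)$. By \eqref{eq:pn1} and \eqref{eq:r1}, the terms with $n>A(r)$ contribute $O(w(R))$. For the others, fix an integer $k>1+1/\alpha$. Apply \eqref{eq:lld} if $x>0$. If $x<0$, apply it to $-S_n$ in case (b); in case (a) there is nothing to prove. The paths with $\max_i|X_i|\le|x|/k$ then contribute
\[
\lesssim\frac{A(r)^{k+1}}{r\,A(R)^k}=A(r)^2\,b_{-1}(R)\,\frac{b_{k-1}(r)}{b_{k-1}(R)}\lesssim w(R),
\]
because $b_{k-1}$ has positive index. The remaining paths contribute at most
\[
\sum_{0\le n\le A(r)}(n+1)\int_{|y|>|x|/k}p_n(x-y)\,F(\dd y).
\]
By \eqref{eq:pn2}, the range $|x-y|>r$ gives $O(w(R))$. It remains to check that
\[
\sum_{0\le n\le A(r)}(n+1)\,p_n(z)\lesssim K(z)\qquad(|z|\le r).
\]
In case (a) both sides vanish for $z<0$. By \eqref{eq:pn1}, the terms $n\le A(z)$ give $O(b_2(z))$. For $n>A(z)$ use $p_n\lesssim1/a_n$ in case (b). In case (a), split the walk in two halves to get $p_n(z)\lesssim a_n^{-1}\P(X_1\le z)^{\lfloor n/2\rfloor}\lesssim a_n^{-1}e^{-cn/A(z)}$, so that these terms give $O(b_2(z))$ as well.
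\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:low}]
In case (c), \eqref{eq:lin} gives $(D-G)*\phi=O(w)$. In cases (a) and (b), Lemma~\ref{lem:red}, \eqref{eq:pos} and Lemma~\ref{lem:short} show that $D*\phi=O(w)$ and $G*\phi=O(w)$ are both equivalent to $\mathcal I(x)=O(w(R))$ for $|x|\approx R$. So both hold in all cases. The bound on $T$ now follows from Lemma~\ref{lem:red} and \eqref{eq:pos}.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: necessity}\label{sec:nec}

We start with two observations. The transform of $\ind_I$ does not vanish on the spectrum of $\phi$, so $\phi$ is the convolution of $\ind_{-I}$ with a Schwartz function. Therefore
\begin{equation}\label{eq:tosmall}
\mu(x+I)=O(w(x))\ \text{ on }\R\quad\Longrightarrow\quad\mu\text{ is small}.
\end{equation}
Next, $\int y^j\phi(y)\,\dd y=\ind_{\{j=0\}}$, and by Poisson summation $\sum_{n\in\Z}(x-n)^j\phi(x-n)$ has the same value. By Taylor's formula, as $|x|\to\infty$,
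\begin{equation}\label{eq:taylor}
v*\phi(x)=v(x)+O(x^{-2}),\qquad\sum_{n\in\Z,\ |n|\ge s_0}v(n)\,\phi(x-n)=v(x)+O(x^{-2}).
\end{equation}

Assume \eqref{eq:SRT}.

\subsection{The linear condition}
The measure $D$ is small, by \eqref{eq:tosmall} in the non-arithmetic case and by \eqref{eq:taylor} in the arithmetic case. Proposition~\ref{pr:low} gives $G*\phi=O(w)$. Integrate \eqref{eq:Ghigh}, with $t=s_0$, over $x+I$. By \eqref{eq:taylor} and $F(x+I)\lesssim w(x)$, the right-hand side gives $O(w(x))$. This proves \eqref{eq:LIN}.

\subsection{The Diophantine condition}
Let $F$ be non-arithmetic. Since the limit law of $S_n/a_n$ has no atom at $0$, we can fix $M$ such that $\P(R/M\le|S_n|\le MR)\ge\frac34$ for large $R$ and $A(R)/2\le n\le A(R)$. Let $\delta\in(0,\frac14)$, and suppose that
\[
1\le|\theta|\le\frac\delta{\eps(R)},\qquad|\psi(\theta)|\le\frac{\delta^2}{20A(R)} .
\]
For $n\le A(R)$ we have $\E|1-e^{i\theta S_n}|^2\le2n|\psi(\theta)|\le\delta^2/10$. Hence $\operatorname{dist}(\theta S_n,2\pi\Z)\le\delta$ with probability at least $\frac34$. The set
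\[
E:=\{y:\ R/M\le|y|\le MR,\ \operatorname{dist}(\theta y,2\pi\Z)\le\delta\}
\]
therefore satisfies $U(E)\ge A(R)/5$. On the other hand, $E$ is a union of $O(|\theta|R)$ intervals of length at most $2\delta/|\theta|$. By \eqref{eq:SRT},
\[
U(E)\lesssim|\theta|R\,\Big(\frac\delta{|\theta|}\,b_1(R)+w(R)\Big)\lesssim\delta A(R),
\]
with a constant independent of $\delta$. For small $\delta$ this is a contradiction. So \eqref{eq:DIO} holds for large $x$. By decreasing $c$, we make it void for the remaining $x$.\qed

\section{Proof of Theorem~\ref{th:main}: sufficiency}\label{sec:suff}

Assume \eqref{eq:LIN}. By \eqref{eq:tosmall}, $G$ is small, so all the results of Sections~\ref{sec:key} and~\ref{sec:low} apply. Let $R:=|x|$ be large. For a test function $g$ as in \S\ref{sec:fourier}, with $|g(y)|\lesssim(1+|y|)^{-4}$, write
\[
U*g=v*\phi*g+D*\phi*g+T*(g-\phi*g)+L*(g-\phi*g).
\]
By Proposition~\ref{pr:low}, the second and third terms are $O(w(R))$ at $x$. (For the third, use $T(y+I)\le U(y+I)\lesssim1$ when $|y-x|>R/2$.) Thus
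\begin{equation}\label{eq:dec}
U*g(x)=v*\phi*g(x)+L*(g-\phi*g)(x)+O(w(R)).
\end{equation}

\subsection{The arithmetic case}
Take $\hat g$ smooth, supported in $[-\frac{3\pi}2,\frac{3\pi}2]$, equal to $1$ on $[-\frac\pi2,\frac\pi2]$, and such that $\sum_k\hat g(\cdot+2\pi k)=1$. Then $U(\{x\})=U*g(x)$ for $x\in\Z$, and $\phi*g=\phi$. The spectrum of $g-\phi$ is a fixed compact subset of $\{\psi\ne0\}$, so it meets finitely many $Q_i$. By Lemma~\ref{lem:piece}, $L*(g-\phi)(x)=O(w(R))$. Now \eqref{eq:dec} and \eqref{eq:taylor} give \eqref{eq:SRT}.

\subsection{The non-arithmetic case}
Assume also \eqref{eq:DIO}, and put $\Theta:=c/\eps(R)$. The function $\zeta:=\kappa*(1+y^2)^{-2}$ has spectrum in $[-1,1]$ and satisfies $|\zeta'|\lesssim\zeta\approx(1+|y|)^{-4}$. Given an interval $J\subseteq I$, let $z_1,z_2$ be the endpoints of $-J$, and put
\[
g_\pm(y):=\ind_{-J}*\phi_{2/\Theta}(y)\pm C\big\{\zeta(\Theta(y-z_1))+\zeta(\Theta(y-z_2))\big\}.
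\]
For a large absolute constant $C$ we have $g_-\le\ind_{-J}\le g_+$, so $U*g_-(x)\le U(x+J)\le U*g_+(x)$. Each $g\in\{g_-,g_+\}$ has spectrum in $[-\Theta,\Theta]$, and uniformly in $J$ and $R$
\[
|g(y)|\lesssim(1+|y|)^{-4},\qquad\int(1+|y|)^2|g-\ind_{-J}|\lesssim\frac1\Theta,\qquad\int(1+|y|)^2|g'|\lesssim1 .
\]
Since $|v*\phi|\lesssim b_1$, relations \eqref{eq:maj1} and \eqref{eq:taylor} give $v*\phi*g(x)=\int_{x+J}v+O(w(R))$. By \eqref{eq:dec}, it remains to bound $L*(g-\phi*g)(x)$.

Let $\mathcal Q$ be the set of indices $i$ for which $Q_i$ meets $\{1/s_0\le|\theta|\le\Theta\}$. By \eqref{eq:DIO} and the continuity of $\psi$, these indices have $s_i\lesssim R$. Apply Lemma~\ref{lem:piece} with $\xi(\theta)=(1-\hat\phi(\theta))/(-i\theta)$ and $\nu=g'$:
\begin{equation}\label{eq:sumQ}
|L*(g-\phi*g)(x)|\lesssim w(R)\sum_{i\in\mathcal Q}\frac{y_i+y_i^2}{1+|\theta_i|}.
\end{equation}

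The points where $\psi$ is small are well separated. More precisely, for every fixed $C$ and all $s\ge1$,
\begin{equation}\label{eq:gap}
|\psi(\theta)|\le C/A(s)\quad\Longrightarrow\quad|\theta|\lesssim1/s\ \text{ or }\ |\theta|\gtrsim1/\eps(s).
\end{equation}
This is trivial for bounded $s$. For large $s$, apply \eqref{eq:DIO} at a point comparable to $s$, and recall that $|\psi(\theta)|\approx1/A(1/\theta)$ for $0<|\theta|\le1$.

Fix a dyadic $s$, and consider the indices $i\in\mathcal Q$ with $s\le s_i<2s$. They satisfy $|\psi(\theta_i)|\lesssim1/A(s)$. By \eqref{eq:gap} they also satisfy $1+|\theta_i|\gtrsim1/\eps(s)$, because for large $s$ an interval $Q_i$ with $|\theta_i|\lesssim1/s$ cannot meet $\{|\theta|\ge1/s_0\}$. By \eqref{eq:subadd} and \eqref{eq:gap}, any two of these $\theta_i$ are at distance either $\lesssim1/s$ or $\gtrsim1/\eps(s)$. As the $Q_i$ have bounded overlap, every interval of length $1/\eps(s)$ contains $O(1)$ of them. Since $|\theta_i|\lesssim\Theta$,
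\[
\sum_{i\in\mathcal Q:\ s\le s_i<2s}\frac1{1+|\theta_i|}\lesssim\eps(s)\log\Big(2+\frac{\eps(s)}{\eps(R)}\Big).
\]
Using $A(r)^2\approx A(R)^2\eps(R)$, we conclude that the sum in \eqref{eq:sumQ} is
\[
\lesssim\log\Big(\frac2{\eps(R)}\Big)\sum_{s\le r}\eps(s)^{1/2}\,\frac{A(s)}{A(r)}
\ +\sum_{r<s\lesssim R}\frac{A(s)^2\eps(s)}{A(R)^2\eps(R)}\log\Big(2+\frac{\eps(s)}{\eps(R)}\Big).
\]
The function $A^2\eps$ has index $2\alpha-\rho>0$. So the first term is $\lesssim\eps(r)^{1/2}\log(2/\eps(R))\lesssim1$, by \eqref{eq:r2}, and the second is bounded by Potter's bounds. This proves \eqref{eq:SRT}.\qed

\section{Proof of Theorem~\ref{th:fast}}\label{sec:fast}

Now $\rho\ge2\alpha$, so $w$ is integrable. Put $k:=\lfloor\rho-2\alpha\rfloor$, and note that $\int|y|^kw(y)\,\dd y<\infty$. We work on $\Z$ in the arithmetic case and on $\R$ otherwise. The facts of \S\ref{sec:fourier} hold for $V$ and $\Gamma$, with the same proofs. In particular $\hat\Gamma=\hat V-\hat V^2\psi$ and $\hat V\psi\to1$ at the origin.

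\smallskip\noindent\emph{Step 1: an algebra.} Let $\mathcal M$ be the convolution algebra of finite signed measures. Let $\mathcal B$ consist of those $\nu\in\mathcal M$ for which $\|\nu\|_w:=\sup_{x,J}|\nu(x+J)|/w(x)$ is finite. Decomposing according to the first factor whose variable exceeds $|x|/2n$ in modulus, we see that $\mathcal B$ is an algebra and that $\|\nu^{*n}\|_w\lesssim n^C\|\nu\|^{n-1}(\|\nu\|_w+\|\nu\|)$, where $\|\cdot\|$ is the total variation.

If $\nu\in\mathcal B$ is invertible in $\mathcal M$, then its inverse is in $\mathcal B$. Indeed, choose a compactly supported $\nu'$ with $\|\delta_0-\nu*\nu'\|<\frac12$, and sum the Neumann series. Moreover, an element of $\mathcal M$ is invertible if its Fourier transform has no zero and it is invertible modulo $L^1$. This is because a character of $\mathcal M$ either vanishes on $L^1$ or evaluates the Fourier transform at a point. On $\Z$ the second condition is void. On $\R$ the measure $\delta_0-F$ satisfies it, since the singular part of some $F^{*n}$ has mass less than $1$.

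\smallskip\noindent\emph{Step 2: finiteness.} If $\nu\in\{U-V,\Gamma\}$ has $\|\nu\|_w<\infty$, then $\nu\in\mathcal B$. On $\Z$ this is clear. On $\R$, we have $\nu*\phi=O(w)$ as in \eqref{eq:tosmall}. The measures $(\delta_0-\phi)*V$ and $(\delta_0-\phi)*V*V$ are finite, because their transforms differ from $1$ by Schwartz functions. Finally, Step 1 shows that
\[
(\delta_0-\phi)*U=(\delta_0-\phi)*(\delta_0-F+\phi_{2s_0})^{-1}
\]
is finite. So $\nu-\nu*\phi$ is finite too.

\smallskip\noindent\emph{Step 3: vanishing moments.} Let $\mathcal B_0$ consist of the $\nu\in\mathcal B$ whose moments of orders $0,\dots,k$ vanish. This is equivalent to $\hat\nu(\theta)=o(|\theta|^k)$, so $\mathcal B_0$ is an ideal. Assume $\operatorname{Re}\hat V>0$. Decomposing $1/\hat V$ dyadically as in \eqref{eq:symb}, we see that it is the transform of a measure
\[
V^{-1}=\delta_0+\xi(x)\,\dd x,\qquad\xi\text{ smooth},\qquad|\xi^{(j)}(x)|\lesssim_jb_{-1}(x)(1+|x|)^{-j}.
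\]
We claim that $V^{-1}*\nu\in\mathcal B$ for all $\nu\in\mathcal B_0$. The part of $\nu$ on $\{|y|>|x|/2\}$ contributes $O(\|\xi\|_1w(x))$ to $(\xi*\nu)(x+J)$. On $\{|y|\le|x|/2\}$, expand $\xi(x-y)$ in $y$ to order $k$, and estimate integrals against $\nu$ by integrating by parts on unit intervals. Since the moments vanish, the term of order $j\le k$ gives
\[
\lesssim|\xi^{(j)}(x)|\int_{|y|>|x|/2}|y|^jw(y)\,\dd y\lesssim w(x).
\]
The remainder gives $O\big(b_{-1}(x)|x|^{-k-1}\int_0^{|x|}(1+y)^{k+1}w(y)\,\dd y\big)$. This function varies regularly with index $\max\{-1-\rho,-2-\alpha-k\}<\alpha-1-\rho$, so it is $O(w)$. The claim follows.

\smallskip\noindent\emph{Step 4: sufficiency.} By Step 2, $\Gamma\in\mathcal B_0$. Hence $\nu_1:=\delta_0-V^{-1}*\Gamma\in\mathcal B$. Its transform $\hat V\psi$ has no zero, and $\nu_1$ equals $\delta_0-F$ modulo $L^1$. By Step 1, $U-V=\Gamma*\nu_1^{-1}\in\mathcal B$, which gives \eqref{eq:SRT}.

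\smallskip\noindent\emph{Step 5: necessity.} Assume \eqref{eq:SRT}, and take any smooth $u$ equal to $v$ outside a compact set. By Step 2, $U-V\in\mathcal B$. Adding a smooth compactly supported function to $u$, we arrange that $U-V\in\mathcal B_0$. We have $\operatorname{Re}\hat V>0$ near the origin, and on $\R$ also near infinity. Let $\beta$ be smooth and compactly supported, with $\hat\beta\ge0$, $\hat\beta(\theta)=O(\theta^{2k+2})$, and $\hat\beta>0$ on the remaining compact set of frequencies. On $\Z$ take $\hat\beta=(1-\cos\theta)^{k+1}$. On $\R$ take $\hat\beta=\theta^{2k+2}|\hat\beta_0|^2$, with $\beta_0$ a narrow smooth probability density. Adding a large multiple of $\beta$ to $u$ makes $\operatorname{Re}\hat V>0$ everywhere, and preserves $U-V\in\mathcal B_0$.

Now $\nu_2:=\delta_0+V^{-1}*(U-V)\in\mathcal B$ has transform $1/(\hat V\psi)$, which has no zero. It is invertible modulo $L^1$, because $\nu_2*(\delta_0-F)=V^{-1}$. Hence $\Gamma=(U-V)*\nu_2^{-1}\in\mathcal B_0$.\qed

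\section{Soft results}\label{sec:soft}

\subsection{Proof of Corollary~\ref{cor:o}}
Any function that tends to $0$ is eventually dominated by a slowly varying rate. If the relative error in the SRT tends to $0$, then \eqref{eq:SRT} holds for such a rate, and Theorem~\ref{th:main} gives $\int_{x+I}G=o(b_1(x))$. For the converse, note that in the non-arithmetic case there is $\Theta(x)\to\infty$ such that $|\psi|\ge1/A(x)$ on $[1,\Theta(x)]$ for large $x$. Choose a slowly varying rate for which \eqref{eq:LIN} holds and, in the non-arithmetic case, $\eps\ge1/\Theta$ eventually. Then Theorem~\ref{th:main} applies.\qed

\subsection{Proof of Proposition~\ref{pr:power}}
Set $H=0$ on $(-\infty,0]$. The measure $\delta_0-F$ is the derivative of $\Fb\ind_{(0,\infty)}$, and the convolution of $v$ with $p\,y^{-\alpha}\ind_{\{y>0\}}$ is $\ind_{(0,\infty)}$. So $G$ is the derivative of $-v*v*H$, which is a nonzero multiple of $\Lambda$. This proves the first claim. Note that
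\[
\Lambda(x)-\Lambda(x-1)=\int_0^\infty N(z)\,H(x-z)\,\dd z,\qquad N(z):=z^{2\alpha-1}-(z-1)^{2\alpha-1}\ind_{\{z>1\}},
\]
where $N$ is locally integrable and $N(z)=O(z^{2\alpha-2})$ at infinity.

If $\alpha=\frac12$, this integral equals $\int_{x-1}^xH$. Since $\Fb$ is monotone,
\[
\int_x^{x+1}H-O(x^{-3/2})\le H(x)\le\int_{x-1}^xH+O(x^{-3/2}),
\]
and the first item follows. If $\alpha>\frac12$, splitting at $z=x/2$ gives the bound $O\big(x^{\alpha-1-\tau}+x^{2\alpha-2}\int_0^x|H|\big)$, and the third item follows.

Let $\alpha<\frac12$, and assume \eqref{eq:hol} with $\gamma>1-2\alpha$. Taking $y=x/2$ and telescoping gives $H(x)=O(x^{-\alpha-\rho})$. Since $\int N=0$, we may replace $H(x-z)$ by $H(x-z)-H(x)$ in the integral. For $z\le1$ this difference is $O(x^{-\alpha-\rho-\gamma}+x^{-1-\alpha})$, by the monotonicity of $\Fb$. The range $1\le z\le x/2$ gives $O(x^{\alpha-1-\rho})$ by \eqref{eq:hol}. The range $z\ge x/2$ gives the same, because $\alpha+\rho<1$. Thus \eqref{eq:LIN} holds.

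Conversely, assume \eqref{eq:LIN}, so that $G$ is small. Since $\rho<\alpha$, we have $m_s\lesssim w$. From $\hat G=i\theta\hat v^2\hat H$, \eqref{eq:symb} and Lemma~\ref{lem:lin} we get $|H*\chi_s|\lesssim s^{1-2\alpha}w$ and $|(H*\chi_s)'|\lesssim s^{-2\alpha}w$. Also $H-H*\phi=O(w)$ at $+\infty$, because $F(x+I)\lesssim w(x)$ and $x^{-1-\alpha}\lesssim w(x)$. Hence, for $1\le y\le x/2$,
\[
|H(x)-H(x-y)|\lesssim w(x)\sum_s(s\wedge y)\,s^{-2\alpha}\lesssim w(x)\,y^{1-2\alpha},
\]
which is \eqref{eq:hol} with $\gamma=1-2\alpha$.\qed

\subsection{Proof of Proposition~\ref{pr:sharp}}
Let $\beta$ be a smooth probability density on $[0,1]$. The function $G$ associated with the profile $v+t\beta$ is a quadratic polynomial in $t$, with leading coefficient $F*\beta*\beta-\beta*\beta$. If \eqref{eq:LIN} held for $t=0,1,2$, we would get $(F*\beta*\beta)(x+I)=O(w(x))$. Summing, $\Fb(x)\lesssim\int_x^\infty w=o(1/A(x))$, which contradicts \eqref{eq:tail}.

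For the last assertion, take $\psi(\theta)=(1-e^{i\theta})^\alpha$. Then $U(\{n\})=v(n)$ for all $n\in\Z$, with the profile $v(x)=\ind_{\{x\ge0\}}\,\Gamma(x+\alpha)/(\Gamma(\alpha)\Gamma(x+1))$, where $\Gamma$ is Euler's function. So \eqref{eq:SRT} holds for every rate.\qed

\end{document}
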